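# On the diffeomorphism class of the global stable manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbondandolo and Majer asked whether the global stable manifold of a hyperbolic fixed point of a $C^k$ diffeomorphism of a Banach manifold is always diffeomorphic to the stable space $E^s$. We show that the answer is negative for every finite $k$. In the smooth and analytic cases, and for finite $k$ under a spectral condition with optimal constant, we prove that its product with $E^s$ is diffeomorphic to $E^s\times E^s$. This holds for every Banach space $E^s$.

AMS Subject Classification: 37D10, 46B26, 58B10.

Let $f$ be a $C^k$ diffeomorphism of a Banach manifold $M$, $1\le k\le\omega$, and let $x$ be a hyperbolic fixed point, with splitting $T_xM=E^s\oplus E^u$. By [AM06, Theorem 1], the forward orbits converging to $x$ form a $C^k$ manifold $\mathcal W$, which the evaluation at time zero immerses injectively onto the stable manifold $W^s(x)$.

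In [AM06, Theorem 2], Abbondandolo and Majer prove that $\mathcal W$ is homeomorphic to $E^s$. They obtain a $C^k$ diffeomorphism when there is a bounded $C^k$ map $\varphi:E^s\to E^s$ which is the identity near $0$ (for finite $k$), or is tangent to the identity at $0$ (for $k=\infty,\omega$). They leave open whether this assumption can be dropped, and we know of no later result on this problem. Our first result settles it for all finite $k$.

**Theorem 1.** *Let $1\le k<\infty$, $0<\lambda<1$ and $0<\mu<\lambda^k$. There are Banach spaces $X,F$, a $C^k$ manifold $M$ modeled on $X\times F$, and a $C^k$ diffeomorphism $f$ of $M$ with a fixed point $x$, such that:*

*(i) $Df(x)=\lambda I_X\oplus\mu I_F$ and $W^s(x)=M$;*

*(ii) no $C^1$ map from a Banach space into $M$ is a local submersion at a preimage of $x$.*

*In particular, $\mathcal W\cong M$ is not $C^1$ diffeomorphic to a Banach space, and neither is its product with any Banach manifold.*

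The second result shows that such an obstruction requires a spectrum which is wide compared with the regularity. We denote the spectral radius by $\rho$.

**Theorem 2.** *Let $x$ be a hyperbolic fixed point of a $C^k$ diffeomorphism $f$ of a Banach manifold, and set $T=Df(x)|_{E^s}$. Assume that $k=\infty$, or $k=\omega$, or*
$$\rho(T^{-1})\,\rho(T)^k<1. \tag{1}$$
*Then $\mathcal W\times E^s$ is $C^k$ diffeomorphic to $E^s\times E^s$.*

In Theorem 1 the left-hand side of (1) equals $\lambda^k/\mu$, an arbitrary number larger than $1$. So the constant in (1) is optimal. We do not know what happens in the case of equality, whether the extra factor in Theorem 2 can be cancelled, or whether Theorem 1 has a separable version.

Here is the idea of Theorem 1. We construct a smooth map on $X$ which sends the unit ball into a certain closed subspace $W$ of an $\ell_\infty$ space. A martingale argument shows that no global $W$-valued map can imitate it near the origin, provided that this map is uniformly differentiable on a sequence of finite-dimensional balls. The main point is to obtain this uniformity for an arbitrary $C^1$ map. It comes from the following fact: *a $C^1$ function on $\ell_\infty(\Gamma)$ is constant on all but at most $\aleph_1$ coordinate axes.* The manifold $M$ is an affine bundle over $X$ which contains the obstruction at every scale.

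The fact just quoted belongs to the circle of Rosenthal's theorem on operators on $\ell_\infty(\Gamma)$ [Ros70], which Hájek and Pernecká [HP15] extended to uniformly differentiable maps. To work without uniformity we adapt an argument of Shelah on saturated ideals [She82, Ch. XIII]. No axiom beyond ZFC is used. Our use of Ekeland's principle follows the classical proofs of the "harmonic behaviour" of smooth functions on spaces without bump functions (see [DGZ93]).

Theorem 2 relies on approximation by shears, in the tradition of [AL92] and [FS04]. Its closest finite-dimensional relatives concern non-autonomous basins in $\mathbb C^n$: Fornæss and Wold [FW16] proved that these are elliptic, and Bera and Verma [BV24] that they are biholomorphic to $\mathbb C^n$.

It is also asked in [AM06] whether maps $\varphi$ as above always exist, in particular on $\ell_1$. They were considered by Atkin [Atk01], and later by Belitskii and Rayskin [BR17]. The latter attribute to [DH14] examples of spaces with no bounded local identity of class $C^2$, and list $\ell_1$ among the open cases. We show that no bounded map tangent to the identity exists on $X$ in class $C^1$ (Corollary 3.3), nor on $\ell_1$ in class $C^2$ (Proposition 3.4).

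## 1. Notation and Preliminary Facts

**Sums of Banach spaces.** The $\ell_\infty$-sum of the Banach spaces $V_\gamma$, $\gamma\in\Gamma$, is the space of bounded families $z(\gamma)\in V_\gamma$ with the supremum norm. We regard each $V_\gamma$ as a subspace of it, and write $\ell_\infty(\Gamma,V)$ when all the summands equal $V$. We denote by $1_A$ the characteristic function of $A$, and set $e_\gamma=1_{\{\gamma\}}$.

**Stationary sets.** A *club* is a closed unbounded subset of the ordinal $\omega_2$. A set is *stationary* if it meets every club. An example is
$$S=\{\gamma<\omega_2\mid \gamma\text{ has cofinality }\omega\}.$$
The *diagonal union* of a sequence $(A_\beta)_{\beta<\omega_2}$ is
$$\nabla_\beta A_\beta=\{\gamma\mid\gamma\in A_\beta\text{ for some }\beta<\gamma\}.$$
The non-stationary sets are closed under unions of $\aleph_1$ terms and under diagonal unions. The ordinals closed under a given function $\omega_2^n\to\omega_2$ contain a club.

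Any $\aleph_2$ functions $\omega_2\to\omega_2$ are eventually dominated by a single one. By recursion, there are thus $\aleph_3$ such functions any two of which agree only on a bounded set.

**The variational principle.** Let $\Lambda$ be a continuous function, bounded from above, on a complete metric space. Given a point $z_0$ and $\delta>0$, Ekeland's principle [Eke74] provides a point $z$ such that $\Lambda(z)\ge\Lambda(z_0)$ and $\Lambda(z')\le\Lambda(z)+\delta\,d(z,z')$ for all $z'$.

**Holomorphic maps.** If a holomorphic map between Banach spaces is bounded by $C$ on $\{|z|<R\}$, its homogeneous part of degree $i$ is bounded by $C(|z|/R)^i$. Hence its Taylor polynomials converge uniformly on smaller balls. By an *automorphism* we mean a biholomorphism of a Banach space which is bounded on bounded sets, together with its inverse.

## 2. Differentiable functions on $\ell_\infty$-sums

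**Free sets.** Let $\eta>0$. For $\gamma\in S$, let $\nu_\gamma$ be a finite, non-negative, finitely additive measure defined on all subsets of $S$, with $\nu_\gamma(\{\gamma\})=0$. We call $A\subset S$ *free* if $\nu_\gamma(A)<\eta$ for every $\gamma\in A$.

**Lemma 2.1.** *There are free sets $A_\beta$, $\beta<\omega_2$, such that $S\setminus\nabla_\beta A_\beta$ is non-stationary.*

*Proof.* Call a subset of $S$ *small* if it is covered, up to a non-stationary set, by a diagonal union of free sets. Free sets and non-stationary sets are small. So is a union of $\aleph_1$ small sets: reindex the free sets by a bijection $\omega_1\times\omega_2\to\omega_2$, and discard the ordinals not closed under it. Assume by contradiction that $S$ is not small.

*Step 1.* The monotone function $\alpha\mapsto\nu_\gamma(S\cap\alpha)$ is constant from some $b(\gamma)<\omega_2$ on. Let $C$ be a club of ordinals closed under $b$. In a disjoint family only countably many sets have positive measure, so we can choose $c(\gamma)<\omega_1$ recursively in such a way that
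$$\nu_\gamma(\{\beta\in S\cap\gamma\mid c(\beta)=c(\gamma)\})=0.$$
Some level set $S'$ of $c$ in $S\cap C$ is not small. If $\gamma\in S'$, then $S'\cap(\gamma+1)$ is $\nu_\gamma$-null, and all other elements of $S'$ exceed $b(\gamma)$. Hence $\nu_\gamma$ vanishes on the bounded subsets of $S'$. We deduce:

$(*)$ *$S'$ does not contain $\aleph_3$ non-small sets with pairwise bounded intersections.*

Indeed, each such set $A$ is not free, so it contains some $\gamma$ with $\nu_\gamma(A)\ge\eta$. Infinitely many of the sets would share the same $\gamma$. Their pairwise intersections being $\nu_\gamma$-null, this contradicts the finiteness of $\nu_\gamma$.

*Step 2.* The rest of the proof is Shelah's argument. Let $t_\sigma:\omega_2\to\omega_2$, $\sigma<\omega_3$, agree pairwise only on bounded sets. Write each $\gamma\in S'$ as an increasing union of countable sets $K_{\gamma,i}$, $i<\omega_1$. Let $B_{\sigma,i}$ be the set of $\gamma\in S'$ for which
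$$\{\alpha\in K_{\gamma,i}\mid t_\sigma(\alpha)\in K_{\gamma,i}\}$$
is cofinal in $\gamma$. Every $\gamma\in S'$ closed under $t_\sigma$ lies in some $B_{\sigma,i}$, because it has countable cofinality. So for each $\sigma$ some $B_{\sigma,i}$ is not small. Passing to a subfamily of size $\aleph_3$, we may assume that $i$ does not depend on $\sigma$, and we write $B_\sigma=B_{\sigma,i}$.

For $\sigma<\tau<\omega_3$, list the sets $B_{\sigma'}$, $\sigma\le\sigma'<\tau$, in a sequence of length $\omega_2$, allowing repetitions. Let $D(\sigma,\tau)$ be its diagonal union. It contains each listed set up to a bounded set.

We claim that for every $\sigma$ there is $\tau>\sigma$ such that
$$B_{\sigma'}\setminus D(\sigma,\tau)\ \text{ is small for all }\sigma'\ge\tau. \tag{2}$$
Otherwise we could choose recursively $\sigma<\tau_\alpha\le\sigma'_\alpha$ for $\alpha<\omega_3$, with $\tau_\alpha$ above all earlier $\sigma'_\beta$, such that $B_{\sigma'_\alpha}\setminus D(\sigma,\tau_\alpha)$ is not small. These sets have pairwise bounded intersections, contrary to $(*)$.

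*Step 3.* Choose disjoint intervals $[\sigma_\theta,\tau_\theta)$, $\theta<\omega_1$, satisfying (2), and an index $\sigma^*$ above all of them. The set $D=\bigcap_\theta D(\sigma_\theta,\tau_\theta)$ contains $B_{\sigma^*}$ up to a small set, so it is stationary.

Let $\sigma(\theta,\beta)$ be the index of the $\beta$-th set in the $\theta$-th list. For $\beta<\omega_2$ there are only $\aleph_1$ indices $\sigma(\theta,\beta')$ with $\beta'\le\beta$. So the corresponding functions $t_\sigma$ have pairwise disjoint graphs beyond some $h(\beta)<\omega_2$.

Pick $\gamma\in D$ closed under $h$. For each $\theta$ there is $\beta_\theta<\gamma$ with $\gamma\in B_{\sigma(\theta,\beta_\theta)}$. Uncountably many $\beta_\theta$ lie below a single $\beta<\gamma$. The graph of each corresponding function meets $K_{\gamma,i}\times K_{\gamma,i}$ beyond $h(\beta)$. This gives uncountably many distinct points in a countable set, a contradiction. ∎

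**Constancy along the axes.**

**Proposition 2.2.** *If $H:\ell_\infty(S)\to\mathbb R$ is of class $C^1$, then $H(e_\gamma)=H(0)$ for some $\gamma\in S$.*

*Proof.* Consider the $C^1$ functions
$$\Delta_\gamma(z)=H\big(z+(1-z(\gamma))e_\gamma\big)-H(z).$$
We must find $\gamma$ with $\Delta_\gamma(0)=0$. Notice that $\Delta_\gamma(z)=0$ whenever $z(\gamma)=1$.

Fix $z$ and a rational $\eta>0$. The number $D\Delta_\gamma(z)e_\gamma=-DH(z)e_\gamma$ vanishes for all but countably many $\gamma$. Set $\nu_\gamma=0$ for the exceptional $\gamma$, and otherwise let $\nu_\gamma$ be the total variation of $A\mapsto D\Delta_\gamma(z)1_A$. Lemma 2.1 gives sets $A_\beta=A_\beta(z,\eta)$ and a club $C(z,\eta)$ such that, for every $\gamma\in S\cap C(z,\eta)$,
$$\gamma\in A_\beta\ \text{ and }\ |D\Delta_\gamma(z)1_{A_\beta}|<\eta\quad\text{for some }\beta<\gamma. \tag{3}$$

Let $Z$ be the smallest rational linear subspace of $\ell_\infty(S)$ closed under all the operations $z\mapsto1_{A_\beta(z,\eta)}$. It can be listed as $\{z_\alpha\mid\alpha<\omega_2\}$. Set $Z_\gamma=\{z_\alpha\mid\alpha<\gamma\}$. For all $\gamma$ in a suitable club:

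- $Z_\gamma$ is a rational subspace, closed under the operations with $\beta<\gamma$;
- $\gamma\in C(z,\eta)$ for all $z\in Z_\gamma$ and all $\eta$.

Fix such a $\gamma$ in $S$, and let the Banach space $Y$ be the closure of $Z_\gamma$. By (3) and the continuity of $D\Delta_\gamma$, for all $z\in Y$ and $\eta>0$ there is $v\in Y$ with
$$\|v\|=v(\gamma)=1,\qquad|D\Delta_\gamma(z)v|<\eta. \tag{4}$$

The set
$$K=\{z\in Y\mid 0\le z(\gamma)\le1,\ |\Delta_\gamma(z)-\Delta_\gamma(0)|\le\eta\,z(\gamma)\}$$
is closed and contains $0$. Let $z\in K$ be given by Ekeland's principle for the function $z\mapsto z(\gamma)$, with $\delta=1/2$. If $z(\gamma)<1$ and $v$ is as in (4), then $z+tv\in K$ for small $t>0$, and we get $t\le t/2$. Hence $z(\gamma)=1$, and so $|\Delta_\gamma(0)|\le\eta$. Since $\eta$ is arbitrary, $\Delta_\gamma(0)=0$. ∎

**Corollary 2.3.** *Let $H$ be a $C^1$ function on the $\ell_\infty$-sum of Banach spaces $V_\gamma$, and let $z$ be a point of this sum. Then $H$ is constant on $z+V_\gamma$ for all but at most $\aleph_1$ indices $\gamma$.*

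*Proof.* Otherwise there are $\aleph_2$ indices with vectors $v_\gamma\in V_\gamma$ such that $H(z+v_\gamma)\ne H(z)$, and we may assume that the $v_\gamma$ are uniformly bounded. Identify these indices with $S$ and apply Proposition 2.2 to $a\mapsto H(z+(a(\gamma)v_\gamma)_\gamma)$. ∎

**Decoupling of the coordinates.**

**Proposition 2.4.** *Let $V$ be a separable Banach space. For each $\gamma<\omega_3$, let $\mathcal H_\gamma$ be a countable family of $C^1$ functions on $\ell_\infty(\omega_3,V)$. Then there are distinct indices $\gamma_1,\gamma_2,\dots$ such that*
$$H(z)=H(1_{\{\gamma_n\}}z)$$
*for all $n$, all $H\in\mathcal H_{\gamma_n}$, and all $z$ supported in $\{\gamma_1,\gamma_2,\dots\}$.*

*Proof.* We construct sets $\omega_3=A_0\supset A_1\supset\cdots$ of cardinality $\aleph_3$ and indices $\gamma_m\in A_{m-1}\setminus A_m$. Setting $J_m=\{\gamma_1,\dots,\gamma_m\}$, we require:

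(a) if $\gamma\in A_m$, $H\in\mathcal H_\gamma$ and $z$ is supported in $J_m\cup\{\gamma\}$, then $H(z)$ does not depend on $z(\gamma_m)$;

(b) if $H\in\mathcal H_{\gamma_m}$ and $z$ is supported in $J_m\cup A_m$, then $H(z)=H(1_{J_m}z)$.

Given $A_{m-1}$, choose $B\subset A_{m-1}$ of cardinality $\aleph_2$. For $\gamma\in A_{m-1}\setminus B$, apply Corollary 2.3 to every $H\in\mathcal H_\gamma$, at a countable dense set of points $z$ supported in $J_{m-1}\cup\{\gamma\}$. By continuity, there is $\beta(\gamma)\in B$ such that every $H\in\mathcal H_\gamma$ is constant on $z+V_{\beta(\gamma)}$ for all $z$ with that support. The function $\beta$ takes some value $\gamma_m$ on a set $A'$ of cardinality $\aleph_3$, and (a) holds for $\gamma\in A'$.

Now split $A'$ into $\aleph_2$ pieces of cardinality $\aleph_3$, and regard the coordinates in each piece as a single summand. Apply Corollary 2.3 to every $H\in\mathcal H_{\gamma_m}$, at a countable dense set of points supported in $J_m$. We find a piece $A_m$ satisfying (b).

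Finally, let $H\in\mathcal H_{\gamma_n}$. By (b) we can delete all the coordinates $\gamma_m$ with $m>n$ without changing $H(z)$. By (a) we can then delete $\gamma_{n-1},\dots,\gamma_1$, in this order. ∎

## 3. A stable manifold which is not a Banach space

**The spaces.** Let $Z_n$ be the space of real $n\times n$ matrices with the norm
$$|v|=\max\Big\{\sum_{a,b}|v_{ab}|,\ n\max_{a,b}|v_{ab}|\Big\},$$
so that $\sum v_{ab}^2\le|v|^2/n$. Let $V$ be the $c_0$-sum of the $Z_n$, and set
$$X=\ell_\infty(\omega_3,V).$$
A point $z\in X$ has components $z(\gamma,n)\in Z_n$.

Let $\Xi$ be the set of triples $\xi=(\gamma,n,\epsilon)$, where $\epsilon$ is an $n\times n$ matrix with entries in $\{-1,0,1\}$. Each triple defines a functional of norm at most $1$ on $X$:
$$\langle\xi,z\rangle=\sum_{a,b}\epsilon_{ab}\,z(\gamma,n)_{ab}.$$

Fix $0<r<1$. Below, $s$ denotes an $n\times n$ matrix with entries $\pm1$. The random matrix $\theta$ has independent entries, equal to $1$ with probability $r$ and to $0$ otherwise. The entrywise product is denoted by $\theta s$. Consider the closed subspace
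$$W_r=\Big\{w\in\ell_\infty(\Xi)\ \Big|\ \lim_{n\to\infty}\ \sup_{\gamma,s}\big|\mathbb E_\theta\,w(\gamma,n,\theta s)\big|=0\Big\}.$$

Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The map
$$w_r:X\to\ell_\infty(\Xi),\qquad w_r(z)(\xi)=\chi(\langle\xi,z\rangle/r),$$
is smooth, and $\|D^iw_r\|\le r^{-i}\sup|\chi^{(i)}|$.

**Lemma 3.1.** *If $\|z\|\le1$, then $w_r(z)\in W_r$.*

*Proof.* For $\xi=(\gamma,n,\theta s)$, the random variable $\langle\xi,z\rangle/r$ has mean at most $1$ and variance at most $1/(rn)$. Since $\chi$ vanishes at the mean, $0\le\mathbb E_\theta\,w_r(z)(\xi)\le\sup|\chi'|/\sqrt{rn}$. ∎

**The obstruction.**

**Proposition 3.2.** *There is no $C^1$ map $G:X\to W_r$ such that*
$$G(z)(\xi)\ge1\quad\text{whenever }\|z\|\le4\text{ and }\langle\xi,z\rangle\ge3. \tag{5}$$

*Proof.* Assume that $G$ exists. Apply Proposition 2.4 to the families $\mathcal H_\gamma=\{G(\cdot)(\gamma,n,\epsilon)\}_{n,\epsilon}$. Let $\iota_n:Z_n\to X$ be the inclusion at the place $(\gamma_n,n)$, and set
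$$G_{n,\epsilon}(v)=G(\iota_nv)(\gamma_n,n,\epsilon).$$
A bounded sequence $v_n\in Z_n$ defines a point $z\in X$, with components $v_n$ at $(\gamma_n,n)$ and zero elsewhere. For this point,
$$G(z)(\gamma_n,n,\epsilon)=G_{n,\epsilon}(v_n)\qquad\text{for all }n,\epsilon. \tag{6}$$

Set $c=7/(2r)$. We claim that:

(a) $|G_{n,\epsilon}(v)|$ is bounded for $|v|\le c$, uniformly in $n$ and $\epsilon$;

(b) $\max_s|\mathbb E_\theta\,G_{n,\theta s}(cs/n^2)|\to0$;

(c) $\delta_n\to0$, where $\delta_n$ is the maximum of $\|DG_{n,\epsilon}(v)-DG_{n,\epsilon}(v')\|$ over all $\epsilon$ and all $|v|,|v'|\le c$ with $|v-v'|\le c/n$.

In each case, choose a maximizing $v_n$ for every $n$, and form the point $z$ of (6). Then (a) follows from $G(z)\in\ell_\infty(\Xi)$, and (b) from $G(z)\in W_r$. For (c), let $(v_n,v_n')$ be a maximizing pair. Differentiating (6) with respect to $v_n$ gives
$$\delta_n\le\|DG(z+\iota_n(v_n'-v_n))-DG(z)\|,$$
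which tends to $0$ because $DG$ is continuous at $z$.

Now let $s$ be uniformly distributed and independent of $\theta$, and put $\epsilon=\theta s$. Let $d^a$ be obtained from $c(s-\epsilon)/n^2$ by setting all rows but the $a$-th equal to zero. Define
$$v^0=c\epsilon/n^2,\qquad v^a=v^{a-1}+d^a\quad(1\le a\le n).$$
Then $|v^a|\le c$, $|d^a|\le c/n$, and $v^n=cs/n^2$.

Conditionally on $\epsilon,d^1,\dots,d^{a-1}$, the matrix $d^a$ has mean zero. Hence $\mathbb E\,DG_{n,\epsilon}(v^{a-1})d^a=0$. Summing the $n$ first order Taylor expansions, we get
$$\big|\mathbb E\,G_{n,\epsilon}(v^n)-\mathbb E\,G_{n,\epsilon}(v^0)\big|\le c\,\delta_n.$$
By (b) and (c), $\mathbb E\,G_{n,\epsilon}(v^0)\to0$.

On the other hand, the random variable
$$t_n=\sum\epsilon_{ab}v^0_{ab}=\frac c{n^2}\sum\theta_{ab}$$
converges to $7/2$ in probability, and $|v^0|\le\max\{t_n,c/n\}$. By (5), $G_{n,\epsilon}(v^0)\ge1$ with probability tending to one. Together with (a), this yields $\liminf\mathbb E\,G_{n,\epsilon}(v^0)\ge1$, a contradiction. ∎

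**The manifold.** Let us prove Theorem 1. Let $F$ be the $\ell_\infty$-sum of the spaces $W_{\lambda^j}$, $j\ge1$, and let $\Pi\supset F$ be their full product. For $N\in\mathbb Z$ put $O_N=\{z\in X\mid\|z\|<\lambda^{-N}\}$. Set
$$g_j=j^{-2}\lambda^{kj}\,w_{\lambda^j}.$$
By Lemma 3.1, $g_j$ maps $O_0$ into $W_{\lambda^j}$. Its $C^k$ norm is $O(j^{-2})$, and it vanishes for $\|z\|\le\lambda^j$. Hence $g=(g_j):O_0\to F$ is of class $C^k$, with $g(0)=0$ and $Dg(0)=0$.

Define $h^N:O_N\to\Pi$ by
$$h^N_j(z)=\sum_{n\ge N}\mu^{-n}g_j(\lambda^nz).$$
The terms with $n\ge N+j$ vanish, so each $h^N_j$ is a smooth map into $W_{\lambda^j}$. For $z\in O_N$,
$$h^N(z)-h^{N+1}(z)=\mu^{-N}g(\lambda^Nz)\in F,\qquad h^{N-1}(\lambda z)=\mu\,h^N(z). \tag{7}$$

Let $M$ be the union of the sets
$$U_N=\{(z,u)\in O_N\times\Pi\mid u-h^N(z)\in F\},$$
which increase with $N$ by (7). We use as charts the bijections
$$\psi_N:U_N\to O_N\times F,\qquad\psi_N(z,u)=(z,u-h^N(z)).$$
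The transition map $\psi_{N+1}\psi_N^{-1}(z,y)=(z,y+\mu^{-N}g(\lambda^Nz))$ is a $C^k$ diffeomorphism of $O_N\times F$. So $M$ is a Hausdorff $C^k$ manifold, and every coordinate $u_j:M\to W_{\lambda^j}$ is a globally defined $C^k$ map.

Set $f(z,u)=(\lambda z,\mu u)$ and $x=(0,0)$. By (7), $f$ maps $U_N$ onto $U_{N-1}$ and is linear in these charts. So it is a $C^k$ diffeomorphism of $M$. Every orbit enters $U_0$, where
$$\psi_0f\psi_0^{-1}(z,y)=(\lambda z,\ \mu y+\mu g(z)).$$
All orbits of this map tend to the origin, and (i) follows.

Assume that (ii) fails. Composing the given map with a suitable affine map, we obtain a $C^1$ map $\sigma:X\to M$ with $\sigma(0)=x$, such that $\psi_0\sigma=(\tau,y)$ satisfies $D\tau(0)=I_X$. Choose $t=\lambda^m$ so small that
$$\sigma(tz)\in U_0,\qquad\|\tau(tz)-tz\|\le t,\qquad\|y(tz)\|\le1\qquad\text{for }\|z\|\le4.$$

Let $\|z\|\le4$ and $\langle\xi,z\rangle\ge3$, so that $\langle\xi,\tau(tz)\rangle\ge2t$. All the terms of $h_j^0$ are non-negative. For $j>m$, keeping only the one with $n=j-m$, we find
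$$u_j(\sigma(tz))(\xi)\ \ge\ -1+\mu^{m-j}j^{-2}\lambda^{kj}\,\chi\big(\langle\xi,\tau(tz)\rangle/t\big)\ =\ -1+\frac{\mu^m}{j^2}\Big(\frac{\lambda^k}{\mu}\Big)^j.$$
Since $\mu<\lambda^k$, the right-hand side exceeds $1$ for large $j$. Then $z\mapsto u_j(\sigma(tz))$ contradicts Proposition 3.2. This proves (ii).

A diffeomorphism from a Banach space onto a product $M\times M'$, followed by the projection, would be a surjective submersion onto $M$. So the last assertion of Theorem 1 follows from (ii). ∎

**Bounded maps tangent to the identity.**

**Corollary 3.3.** *There is no bounded $C^1$ map $\varphi:X\to X$ with $\varphi(0)=0$ and $D\varphi(0)=I$.*

*Proof.* Replacing $\varphi(z)$ by $\varphi(tz)/t$ with $t$ small, we may assume that $\|\varphi(z)-z\|\le1$ for $\|z\|\le4$. If $r\sup\|\varphi\|\le1$, the map $z\mapsto w_r(r\varphi(z))$ takes values in $W_r$ and satisfies (5). ∎

With one more derivative, a direct argument works in $\ell_1$.

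**Proposition 3.4.** *There is no bounded $C^2$ map $\varphi:\ell_1\to\ell_1$ with $\varphi(0)=0$ and $D\varphi(0)=I$.*

*Proof.* All limits are taken along a fixed free ultrafilter on $\mathbb N$. The function $a(z)=\lim_n\langle e_n^*,D\varphi(z)e_n\rangle$ is of class $C^1$, and $a(0)=1$. Let $C=2\sup\|\varphi\|$, and apply Ekeland's principle to
$$\Lambda(z)=\|\varphi(z)\|-C\,|a(z)-1|,$$
with $z_0=0$ and $\delta=1/8$. At the resulting point $z$ we have $\Lambda(z)\ge0$, so $a(z)\ge1/2$.

Choose $t>0$ such that the first order Taylor remainders of $\varphi$ and $Ca$ at $z$ are at most $t/16$ for increments of norm $t$. Then choose a finitely supported functional $\xi$ of norm at most $1$ with $\langle\xi,\varphi(z)\rangle\ge\|\varphi(z)\|-t/16$. For large $n\ne m$, both $v=(e_n-e_m)/2$ and $\xi'=\xi+e_n^*-e_m^*$ have norm one. Taking the limit first in $m$ and then in $n$,
$$Da(z)v\to0,\qquad\langle\xi',\varphi(z)\rangle\to\langle\xi,\varphi(z)\rangle,\qquad\langle\xi',D\varphi(z)v\rangle\to a(z).$$
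In the last limit the off-diagonal terms disappear, because $D\varphi(z)e_n\in\ell_1$ and $\sum_n|\lim_m\langle e_n^*,D\varphi(z)e_m\rangle|\le\|D\varphi(z)\|$. Hence the iterated limit of $\Lambda(z+tv)-\Lambda(z)$ is at least $t/2-3t/16>t/8$, contradicting the choice of $z$. ∎

## 4. The diffeomorphism class of $\mathcal W\times E^s$

**Reduction to a polynomial.** Set $E=E^s$. The map $f$ induces a $C^k$ diffeomorphism of $\mathcal W$. The constant orbit is a global attractor for it, and the differential there is conjugate to $T$ (see [AM06, §§2 and 4]).

**Lemma 4.1.** *Under the assumptions of Theorem 2, every $C^k$ germ $g$ on $E$ with $g(0)=0$ and $Dg(0)=T$ is $C^k$ conjugate to one of its Taylor polynomials $P$.*

*Proof.* For $k=\infty,\omega$, this holds for the polynomial of order $n$ as soon as $\rho(T^{-1})\rho(T)^{n+1}<1$; see [CFL03] and [AM06, Theorem 4.10].

For finite $k$ we recall the classical argument, which goes back to [Ste57]. By (1) we have $k\ge2$, and in an adapted norm $\|T\|<1$ and $\|T^{-1}\|\|T\|^k<1$. Let $P=T+N$ be the Taylor polynomial of order $k-1$. After conjugation by a dilation, $g-T$ is as small as we like in $C^k$ on the unit ball, and so are the coefficients of $N$. The equation $P\circ(\mathrm{id}+u)=(\mathrm{id}+u)\circ g$ reads
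$$u=T^{-1}\big(u\circ g+g-P+N-N\circ(\mathrm{id}+u)\big).$$
Consider the Banach space of $C^k$ maps $u$ on the unit ball with vanishing $(k-1)$-jet at $0$ and finite norm $\sup\|D^ku\|$. The right-hand side maps this space into itself, and is arbitrarily small at $u=0$. Its Lipschitz constant on the unit ball exceeds $\|T^{-1}\|\|T\|^k$ by an arbitrarily small amount at most. So it has a fixed point. ∎

We now pass to the complexification $E_{\mathbb C}$, with a conjugation-invariant norm for which $\|T\|<1$. We denote by $B_r$ its open ball of radius $r$, and use the maximum norm on products. After a dilation, there are constants $0<a<b<1$ and a holomorphic map $Q$ on $B_2$ such that
$$|P(z)|\le b|z|\ \text{ and }\ Q(P(z))=z\ \text{ on }B_1,\qquad P\circ Q=\mathrm{id}\ \text{ and }\ \|DQ\|\le1/a\ \text{ on }B_2.$$
By induction on $L$, if $z\in B_1$ and $|w-P^L(z)|<a^L(1-|z|)$, then $z'=Q^L(w)$ is defined and
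$$z'\in B_1,\qquad P^L(z')=w,\qquad|z'-z|\le a^{-L}|w-P^L(z)|. \tag{8}$$

Let $\Omega$ be the direct limit of the sequence $B_1\to B_1\to\cdots$, all maps being $P$. It is a complex manifold, exhausted by increasing open sets $\Omega_n$ with charts $\psi_n$ onto $B_1$, and $\psi_{n+1}=P\circ\psi_n$ on $\Omega_n$. Complex conjugation acts on $\Omega$. Its fixed set is the direct limit of the real balls, which is $C^k$ diffeomorphic to $\mathcal W$ by Lemma 4.1 and global attraction.

It is therefore enough to find a biholomorphism $\Omega\times E_{\mathbb C}\to E_{\mathbb C}^2$ commuting with conjugation. All the maps constructed below commute with it.

**Polynomial approximation.** We first approximate an iterate of $P$ by a polynomial which stays small on a large ball.

**Lemma 4.2.** *For all $R\ge1$ and $0<\eta<1/4$ there are $L\ge1$, a polynomial $p:E_{\mathbb C}\to E_{\mathbb C}$ and a holomorphic map $\sigma$ on $B_{1/2}$ such that*
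$$p(B_R)\subset B_{1/16},\qquad p=P^L\circ\sigma\ \text{ on }B_{1/2},\qquad|\sigma-\mathrm{id}|\le\eta.$$

*Proof.* Fix an integer $d$ with $2^{-d}<a$, and $t>1$ with $bt^d<1$. Suppose that a polynomial $p$ maps $B_r$ into $B_1$, for some $r\ge1$, and that $p=P^L\circ\sigma$ with $\sigma:B_{1/2}\to B_{3/4}$.

The map $P^l\circ p$ is bounded by $b^l$ on $B_r$. Hence its Taylor polynomial $p_l$ of order $dl$ satisfies
$$|p_l-P^l\circ p|\le2^{-dl}\ \text{ on }B_{1/2},\qquad|p_l|\le(dl+1)(bt^d)^l\ \text{ on }B_{tr}.$$
So $p_l(B_{tr})\subset B_{1/16}$ for large $l$. Moreover, by (8), $p_l=P^{L+l}\circ\sigma_l$ on $B_{1/2}$, where $\sigma_l$ is holomorphic and
$$|\sigma_l-\sigma|\le a^{-L-l}2^{-dl}\to0.$$
Thus $r$ can be replaced by $tr$ at the cost of an arbitrarily small change in $\sigma$. Starting from $p=\sigma=\mathrm{id}$, $L=0$ and $r=1$, we conclude in finitely many steps. ∎

**Approximation by automorphisms.** The polynomial $p$ need not be injective on $B_R$. The second factor is used to correct this.

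**Lemma 4.3.** *For all $R\ge1$ and $\eta>0$ there are $L\ge1$, an automorphism $H$ of $E_{\mathbb C}^2$ and a holomorphic map $\Theta:B_{1/4}\times B_R\to B_1\times E_{\mathbb C}$ such that*
$$H(B_R\times B_R)\subset B_{1/8}\times E_{\mathbb C},\qquad H=(P^L\times\mathrm{id})\circ\Theta\ \text{ on }B_{1/4}\times B_R,\qquad|\Theta-\mathrm{id}|\le\eta.$$

*Proof.* Take $L,p,\sigma$ from Lemma 4.2, with $|\sigma-\mathrm{id}|\le\eta/2$. By the Cauchy estimates, if $\sigma$ is close enough to the identity, then $\|D\sigma-I\|\le1/2$ on $B_{1/3}$, $\sigma(B_{1/3})\subset B_{3/8}$, and the inverse of $\sigma|_{B_{1/3}}$ extends to a bounded holomorphic map $\sigma^{-1}$ on $B_{2/5}$. On $B_{1/3}$ we then have
$$\|Dp^{-1}\|\le2a^{-L},\qquad\sigma^{-1}\circ Q^L\circ p=\mathrm{id},$$
where $Dp^{-1}$ denotes the inverse of the operator $Dp$. Replacing $\sigma^{-1}$ and $Q$ by Taylor polynomials, we obtain for every $\varepsilon>0$ a polynomial $q$ with
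$$|q\circ p-\mathrm{id}|\le\varepsilon^2\quad\text{on }B_{1/3}. \tag{9}$$

Next, write $Dp(z)=Dp(0)\,c_1(z)\cdots c_m(z)$, where
$$c_i(z)=Dp\big(\tfrac{i-1}{m}z\big)^{-1}Dp\big(\tfrac imz\big).$$
For large $m$ we have $\|c_i-I\|\le1/2$ on $B_{1/3}$. Let $\ell_i$ be a Taylor polynomial of $\log c_i$, and set $A=Dp(0)e^{\ell_1}\cdots e^{\ell_m}$. The operators $A(z)$ and $A(z)^{-1}$ are entire functions of $z$, bounded on bounded sets. If the orders of the $\ell_i$ are large enough,
$$\|Dp(z)^{-1}A(z)-I\|\le\eta/(2R)\quad\text{on }B_{1/4}. \tag{10}$$

With $A$ fixed, take $\varepsilon>0$ and $q$ as in (9), and define
$$H(z,y)=\Big(w,\ \frac{q(w)-z}{\varepsilon}\Big),\qquad\text{where } w=p(z)+\varepsilon A(z)y.$$
This is the composition of the automorphisms $(z,y)\mapsto(z,w)$ and $(z,w)\mapsto(w,(q(w)-z)/\varepsilon)$. For small $\varepsilon$ it maps $B_R\times B_R$ into $B_{1/8}\times E_{\mathbb C}$.

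Let $(z,y)\in B_{1/4}\times B_R$. Since $Dp^{-1}$ and $D^2p$ are bounded on $B_{1/3}$, the inverse mapping theorem gives $w=p(z')$ for small $\varepsilon$. Here $z'\in B_{1/3}$ depends holomorphically on $(z,y)$, and
$$z'=z+\varepsilon\,Dp(z)^{-1}A(z)y+O(\varepsilon^2)$$
uniformly. Put $\Theta(z,y)=\big(\sigma(z'),(q(w)-z)/\varepsilon\big)$. Then $H=(P^L\times\mathrm{id})\circ\Theta$. By (9) and (10), $|\Theta-\mathrm{id}|\le\eta/2+O(\varepsilon)$, and it remains to take $\varepsilon$ small. ∎

**Passage to the limit.** We can now prove Theorem 2. Write $\mathbf B_r=B_r\times B_r$. We define automorphisms $H_n$ and integers $N_n$, starting from $H_0=\mathrm{id}$ and $N_0=0$.

Given $H_n$ and $N_n$, choose $R_n\ge n+2$ with $H_n(\mathbf B_{n+1})\subset\mathbf B_{R_n}$. The map $H_n^{-1}$ is Lipschitz on bounded sets, so we can choose $\eta_n\le2^{-n-6}a^{N_n}$ such that
$$|H_n^{-1}(\zeta)-H_n^{-1}(\zeta')|\le2^{-n}\quad\text{for }\zeta,\zeta'\in\mathbf B_{R_n},\ |\zeta-\zeta'|\le\eta_n. \tag{11}$$
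Let $L,H,\Theta$ be given by Lemma 4.3 for $R_n$ and $\eta_n$. Set $H_{n+1}=H\circ H_n$ and $N_{n+1}=N_n+L$.

Let $\kappa_n=\psi_{N_n}\times\mathrm{id}$, so that $\kappa_{n+1}=(P^L\times\mathrm{id})\circ\kappa_n$ on the domain of $\kappa_n$. For $n\ge1$ we have $H_n(\mathbf B_n)\subset B_{1/8}\times B_{R_n}$. So we can define
$$\Phi_n=H_n^{-1}\circ\kappa_n:\ \Omega_{N_n}\times E_{\mathbb C}\to E_{\mathbb C}^2,\qquad\Psi_n=\kappa_n^{-1}\circ H_n:\ \mathbf B_n\to\Omega\times E_{\mathbb C}.$$

*The maps $\Phi_n$ converge.* Let $\zeta\in B_{1/8}\times B_{R_n-1}$. By the Cauchy estimates and the contraction principle, $\zeta=\Theta(\zeta')$ for some $\zeta'$ with $|\zeta'-\zeta|\le\eta_n$. Then $\Phi_{n+1}(\kappa_n^{-1}(\zeta))=H_n^{-1}(\zeta')$. By (11),
$$|\Phi_{n+1}-\Phi_n|\le2^{-n}\quad\text{on }\kappa_n^{-1}(B_{1/8}\times B_{R_n-1}).$$
Every point of $\Omega\times E_{\mathbb C}$ has a neighborhood contained in all but finitely many of these sets. So $\Phi_n$ converges locally uniformly to a holomorphic map $\Phi:\Omega\times E_{\mathbb C}\to E_{\mathbb C}^2$.

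*The maps $\Psi_n$ converge.* On $\mathbf B_n$ we have $\Psi_{n+1}=\kappa_n^{-1}\circ\Theta\circ H_n$, hence $|\kappa_n\Psi_{n+1}-\kappa_n\Psi_n|\le\eta_n$. Fix $m\ge1$. By (8) and induction on $n\ge m$, the map $\Psi_n$ sends $\mathbf B_m$ into $\kappa_m^{-1}(B_{1/4}\times E_{\mathbb C})$, and
$$|\kappa_m\Psi_{n+1}-\kappa_m\Psi_n|\le a^{-N_n}\eta_n\le2^{-n-6}\quad\text{on }\mathbf B_m.$$
So $\Psi_n$ converges, uniformly on $\mathbf B_m$ in the chart $\kappa_m$, to a holomorphic map $\Psi:E_{\mathbb C}^2\to\Omega\times E_{\mathbb C}$.

At any given point, the identities $\Phi_n\circ\Psi_n=\mathrm{id}$ and $\Psi_n\circ\Phi_n=\mathrm{id}$ hold for all large $n$. By locally uniform convergence, $\Phi$ and $\Psi$ are inverse to each other. Restricting $\Phi$ to the real points gives the required $C^k$ diffeomorphism of $\mathcal W\times E^s$ onto $E^s\times E^s$. ∎
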